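\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vp}{\varphi}
\newcommand{\uvp}{\underline{\varphi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Horospherical $p$-Christoffel-Minkowski problem]{The horospherical $p$-Christoffel-Minkowski problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

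\begin{abstract}
We study the equation $\sigma_k(A[\vp])=\vp^{p-k}f$ on $\Sn$, which governs the horospherical $p$-Christoffel-Minkowski problem in $\Hn$. For $0<p<2k$ we show that a uniformly $h$-convex solution exists whenever the metric $f^{2/p}g_{\Sn}$ has nonnegative Schouten tensor. This one M\"obius invariant hypothesis replaces three conditions of Luo-Wei and Hu-Li-Xu, and their evenness assumption is removed. For $p\ge 2k$ we also remove evenness and, under a convexity hypothesis, determine how large $f$ may be. The main tools are a sharp two-point estimate and a positive lower barrier for the hyperbolic curvature radii.

For $k=n$, the horospherical $p$-Minkowski problem, we obtain necessary and sufficient conditions on a smooth positive $f$ for every $p\neq0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be the round metric on $\Sn$, $n\ge2$, and $D$ its connection. The Euclidean $L^p$ Christoffel-Minkowski problem asks for a solution of $\sigma_k(D^2u+ug)=u^{p-1}f$ with $D^2u+ug>0$. Assuming that a suitable negative power of $f$ is spherically convex, it was solved by Guan-Ma \cite{GM} for $p=1$, by Hu-Ma-Shen \cite{HMS} for $p\ge k+1$, and by Guan-Xia \cite{GX} for $1<p<k+1$ and even $f$.

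In hyperbolic space, horospheres take the place of supporting hyperplanes. A smooth bounded domain in $\Hn$ is \emph{uniformly $h$-convex} if its principal curvatures $\kappa_i$ exceed $1$. Such domains correspond, through their horospherical support functions, to the positive functions $\vp$ on $\Sn$ for which
\[
A[\vp]=D^2\vp-\frac{|D\vp|^2}{2\vp}\,g+\frac12\Big(\vp-\frac1\vp\Big)g
\]
is positive definite. The eigenvalues of $\cR[\vp]=\vp A[\vp]$ are then the hyperbolic curvature radii $1/(\kappa_i-1)$; see \cite{ACW,EGM}. Li and Xu \cite{LX} posed the following problem. We write it in the normalization of Luo-Wei \cite{LW}, so the indices of \cite{LX,HLX} are $n-k$ and $p-n$.

\begin{problem}\label{prob}
Let $1\le k\le n$ and $p\in\mathbb R$. For which smooth positive functions $f$ does
\begin{equation}\label{eq}
\sigma_k(A[\vp])=\vp^{p-k}f\qquad\text{on }\Sn
\end{equation}
have a smooth positive solution with $A[\vp]>0$?
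\end{problem}

The case $k\le n-1$ is the horospherical $p$-Christoffel-Minkowski problem, and $k=n$ is the horospherical $p$-Minkowski problem. Li and Xu solved \eqref{eq} by a flow for even $f$, up to an unknown constant factor; for $k<n$ they needed $p\ge0$ and convexity conditions on $f$. For $p\ge0$ the factor was removed by Chen \cite{Chen} when $k=n$ and $p<2n$, and by Luo-Wei \cite{LW} and Hu-Li-Xu \cite{HLX} in the remaining cases. More recently, Liu-Xu-Zhou \cite{LXZ} proved a general constant rank theorem for $A[\vp]$ and applied it to \eqref{eq}. As far as we know, all existence theorems for \eqref{eq} with $n\ge2$ and nonconstant $f$ assume that $f$ is even. At $p=0$ evenness cannot simply be dropped, because of a Kazdan-Warner obstruction \cite[Theorem 9.1]{LX}. We show that for $p>0$ it can.

Throughout, $f$ is smooth and positive, and
\[
a=\frac pk,\qquad h=\Big(\frac f{C_n^k}\Big)^{-1/k},\qquad \psi=\Big(\frac f{C_n^k}\Big)^{-1/p}\quad(p>0).
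\]
For a positive function $u$ on $\Sn$ we set
\[
S[u]=\frac{D^2u}{u}-\frac{|Du|^2}{2u^2}g+\frac12g,\quad
[u]=\sup_{x\ne y}\frac{|u(x)-u(y)|}{\sqrt{u(x)u(y)}\,|x-y|},\quad
\rho(u)=[u]+\sqrt{1+[u]^2}.
\]
Here $|x-y|$ is the chordal distance, and $S[u]$ is the Schouten tensor of $u^{-2}g$. A smooth positive $\vp$ is \emph{admissible} if $A[\vp]$ lies in the G{\aa}rding cone $\Gamma_k$. It is \emph{$h$-convex} if $A[\vp]\geq0$, and \emph{uniformly $h$-convex} if $A[\vp]>0$. A \emph{subsolution} for $f$ is an admissible $\vp$ with $\sigma_k(A[\vp])\ge\vp^{p-k}f$. For $p\ge2k$ let
\[
\Lambda(f)=\sup\{t>0:\ tf\text{ has a subsolution}\},\qquad
\gamma_p=C_n^k\,k^k\,(p-2k)^{\frac{p-2k}2}p^{-\frac p2},
\]
so that $\gamma_{2k}=2^{-k}C_n^k$. Testing with constants, and evaluating a subsolution at its maximum, gives $\gamma_p/\max f\le\Lambda(f)\le\gamma_p/\min f$. We call a function \emph{symmetric} if it is invariant under a closed group $G\subset O(n+1)$ that fixes no nonzero vector. Even functions are symmetric.

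\begin{assumption}\label{assum}
If $0<p\le2k$, assume $S[\psi]\ge0$. If $p>2k$, assume $S[\psi]\ge\frac{p-2k}{2p}g$.
\end{assumption}

Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$, $1\le k\le n-1$ and $p>0$, and let $f$ satisfy Assumption \ref{assum}.
\begin{enumerate}
\item If $p<2k$, then \eqref{eq} has a uniformly $h$-convex solution.
\item If $p=2k$, it has one if and only if $\Lambda(f)>1$.
\item If $p>2k$, it has one whenever $\max f\le\gamma_p$. If $f$ is symmetric, or if $S[\psi]\ge\frac{p-2k}{2p}\rho(\psi)^2g$, it has one if and only if $\Lambda(f)\ge1$.
\end{enumerate}
When $f$ is symmetric, the solution can be chosen $G$-invariant, and then $\vp>1$.
\end{theorem}

\begin{remark}
For $p\ge k$, Assumption \ref{assum} is the convexity condition of \cite{LW,HLX}. For $0<p<k$ it follows from each of their two conditions (Lemma \ref{compare}). So Theorem \ref{main} extends their results to non-even $f$. It also replaces their restriction $\max f<\gamma_{2k}$ at $p=2k$ by a necessary and sufficient one. For $p>2k$, \cite{HLX} requires $\max f<\gamma_p$, while the arXiv version of \cite{LW} requires only $\min f\le\gamma_p$. The latter is not sufficient (Remark \ref{minf}); part (3) gives the exact condition for even $f$.
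\end{remark}

Admissible solutions require no convexity hypothesis at all. For $k=n$ they are uniformly $h$-convex, so the next theorem answers Problem \ref{prob} for $k=n$ and all $p\ne0$.

\begin{theorem}\label{adm}
Let $n\ge2$ and $1\le k\le n$. If $0<p<2k$, or if $k=n$ and $p<0$, then \eqref{eq} has an admissible solution for every $f$. If $p=2k$, it has one if and only if $\Lambda(f)>1$. If $p>2k$, it has one if and only if $\Lambda(f)\ge1$.
\end{theorem}

For $k<n$ and $p\le0$ we keep a symmetry assumption.

\begin{theorem}\label{neg}
Let $1\le k\le n-1$ and $p\le0$, and let $f$ be symmetric. Put
$M_0=\sqrt{1+2/\min h}+\sqrt{2/\min h}$ and $\theta=1-M_0^{-2}$. If
\begin{equation}\label{negcond}
D^2h-(1-2a)\sqrt\theta\,|Dh|\,g+\Big(\big(1-(1-a)\theta\big)h+M_0^{a-2}\Big)g\ge0,
\end{equation}
then \eqref{eq} has a $G$-invariant uniformly $h$-convex solution $\vp>1$.
\end{theorem}

The range $p<0$ is not covered in \cite{LX,LW,HLX} for $k<n$. At $p=0$, which is the Nirenberg-type problem of \cite{EGM}, condition \eqref{negcond} is weaker than the conditions of \cite{LW,HLX}, since $\theta<1$ and $M_0^2\le2+8/\min h$. For any $p\le0$, it holds for all small multiples of $f$ if $f$ satisfies the strict Guan-Ma condition $D^2h+hg>0$.

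One might hope that $S[\psi]\ge0$ upgrades admissible solvability to $h$-convex solvability for all $p>0$. This is false. For large $p$, the lower bound $\frac12-\frac kp$ in Assumption \ref{assum} is optimal up to the constant in the second term.

\begin{proposition}\label{sharp}
Let $1\le k\le n-1$. There is $C=C(n,k)$ such that for every large $p$ there is an even $f$ with $S[\psi]\ge(\frac12-\frac Cp)g$ for which \eqref{eq} has an admissible solution but no $h$-convex solution.
\end{proposition}

We do not obtain a necessary and sufficient condition for $h$-convex solvability when $k<n$. We also do not treat non-symmetric $f$ when $p=0$, or when $p<0$ and $k<n$.

In earlier work, evenness keeps the hypersurface from drifting to infinity. We replace it by the sharp estimate $[\vp]\le[\psi]$. Its proof is a reflection argument in the spirit of Chow-Gulliver \cite{CG} and of the method of moving spheres (see \cite{LN}). For convexity we use the lemma of Brendle-Choi-Daskalopoulos \cite{BCD} on the least eigenvalue, as in \cite{BIS,LW}, and we compute in the metric $\vp^{-2}g$, as in \cite{LXZ}. For $p\ge k/2$ the resulting full rank argument does not depend on the position of the hypersurface, and we claim no novelty for it beyond \cite{LXZ}. For $p<k/2$ a gradient term has the wrong sign. We control that term directly for small hypersurfaces. For large ones we preserve a \emph{positive} lower bound on the curvature radii, and at that level the sign is favourable.

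Section \ref{sec2} collects preliminaries. The a priori estimates are in Section \ref{sec3} and the full rank theorem is in Section \ref{sec4}. Section \ref{sec5} completes the proofs.

\section{Preliminaries}\label{sec2}

\subsection{The elementary symmetric functions}
Let $F=(\sigma_k/C_n^k)^{1/k}$ and $L=\log F$. On the convex cone $\Gamma_k$, the function $F$ is increasing, concave and homogeneous of degree one, with $F(I)=1$ and $\sum F^{ii}\ge1$. Equation \eqref{eq} reads
\begin{equation}\label{eqF}
F(\cR[\vp])=\vp^a/h,\qquad\text{or}\qquad F(\cR[\vp])=(\vp/\psi)^a\quad\text{if }p>0.
\end{equation}
We write $L^i,L^{ij}$ for derivatives with respect to the eigenvalues, and $L^{ij,rs}$ for second derivatives with respect to the matrix entries.

\begin{lemma}\label{alg}
Consider a diagonal matrix with entries $\lambda=\lambda_1=\dots=\lambda_d<\lambda_{d+1}\le\dots\le\lambda_n$, and suppose $0\le\lambda<F$. Put $\omega_i=L^i\lambda_i$, so that $\sum\omega_i=1$. Let $\Theta=1$ if $\lambda=0$, and $\Theta=2/\log(F/\lambda)$ if $\lambda>0$.
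\begin{enumerate}
\item If $\lambda>0$, then $\sum\omega_i\log\lambda_i\ge\log F$. If $\lambda=0$, then $\sum\omega_i\lambda_i>F$.
\item If $\xi$ is a symmetric matrix with $\xi_{ij}=0$ whenever $i\le d$, then
\[
L^{ij,rs}\xi_{ij}\xi_{rs}+2\sum_{i,j>d}\frac{L^i\xi_{ij}^2}{\lambda_j-\lambda}\ \ge\ \Theta\Big(\sum_iL^i\xi_{ii}\Big)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of the variables $\log\lambda_i$ with $\lambda_i>0$, $L$ is convex, with gradient $(\omega_i)$. Its value at the origin is $0$ if $\lambda>0$ and negative if $\lambda=0$. This gives (1), using Jensen's inequality when $\lambda=0$.

In (2), the off-diagonal entries of $\xi$ contribute
\[
\frac1{k\sigma_k}\sum_{i\ne j;\ i,j>d}\Big(\frac{2\sigma_{k-1}(\lambda|i)}{\lambda_j-\lambda}-\sigma_{k-2}(\lambda|ij)\Big)\xi_{ij}^2\ge0,
\]
since $\sigma_{k-1}(\lambda|i)\ge\lambda_j\sigma_{k-2}(\lambda|ij)$. Here $(\lambda|i)$ and $(\lambda|ij)$ mean that the indicated eigenvalues are omitted. With $\xi_i=\xi_{ii}$, it remains to bound
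\[
Q=\sum L^{ij}\xi_i\xi_j+2\sum_{i>d}\frac{L^i\xi_i^2}{\lambda_i-\lambda}.
\]
If $\lambda=0$, the convexity above gives $Q\ge\sum_{i>d}L^i\xi_i^2/\lambda_i\ge(\sum L^i\xi_i)^2$.

Let $\lambda>0$. Newton's inequality gives $L^{ij}\le0$ for $i\ne j$. Replacing $\xi_i$ by $|\xi_i|$ therefore does not increase $Q$ and does not decrease $(\sum L^i\xi_i)^2$. So assume $\xi_i\ge0$, not all zero. Define $z_i(s)=\lambda$ for $i\le d$, and
\[
z_i(s)=\lambda+\frac{(\lambda_i-\lambda)^2}{\lambda_i-\lambda+s\xi_i}\quad(i>d),\qquad V(s)=L(z(s))-\log\lambda .
\]
Then $V(0)=\log(F/\lambda)$, $V'(0)=-\sum L^i\xi_i$ and $V''(0)=Q$. Also $V\ge0$ on $(-s_0,\infty)$, where $s_0=\min_{\xi_i>0}(\lambda_i-\lambda)/\xi_i$.

The polynomial $t\mapsto\sigma_k(z_1+t,\dots,z_n+t)$ is a multiple of the $(n-k)$-th derivative of $\prod(t+z_i)$. By the Gauss-Lucas theorem, $\sigma_k(z)/C_n^k=w_1\cdots w_k$ with every $w_j$ in the convex hull of the $z_i$. If $\operatorname{Im}s>0$, each $z_i(s)$ is positive or lies in the open lower half-plane, and so does each $w_j$. Hence $V=\frac1k\sum\log(w_j/\lambda)$ is holomorphic on $\mathbb C\setminus(-\infty,-s_0]$, with $\operatorname{Im}V\le0$ on the upper half-plane. A function with these properties that is nonnegative on $(-s_0,\infty)$ is a Stieltjes function \cite[Chapter 7]{SSV}:
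\[
V(s)=c+\int_{[s_0,\infty)}\frac{d\nu(u)}{s+u},\qquad c\ge0,\quad \nu\ge0 .
\]
The Cauchy-Schwarz inequality gives $V(0)V''(0)\ge2V'(0)^2$, as required.
\end{proof}

\subsection{Horospherically convex domains and hypersurfaces}
We write $M=\max\vp$ and $m=\min\vp$. Both $A[\vp]$ and $\vp S[\vp]$ are concave in $\vp$, so convex combinations of admissible functions are admissible. For $s>0$,
\begin{equation}\label{scale}
\cR[s\vp]=s^2\cR[\vp]+\tfrac12(s^2-1)I .
\end{equation}
If $\vp$ is admissible, then
\begin{equation}\label{maxmin}
F(\cR[\vp])\le\tfrac12(M^2-1)\ \text{ at a maximum},\qquad F(\cR[\vp])\ge\tfrac12(m^2-1)\ \text{ at a minimum}.
\end{equation}
In particular $M>1$. Note that $h$-convex solutions of \eqref{eq} are admissible.

A point $X\in\Hn\subset\mathbb R^{n+1,1}$ has support function $\vp_X(x)=-\ip X{(x,1)}$. These are the functions $\alpha+\ip bx$ with $\alpha=\sqrt{1+|b|^2}$, and $\cR[\vp_X]=0$. For each $x_0$ there is exactly one $\vp_X$ with the same $1$-jet as $\vp$ at $x_0$. For it, $2\alpha$ equals the value of $\vp+(1+|D\vp|^2)/\vp$ at $x_0$. If $A[\vp]\ge0$, then $X$ belongs to the domain defined by $\vp$, that is, $\vp_X\le\vp$ \cite[Proposition 2.1, Corollary 2.3]{LX}. Apply this at a maximum point $z$ of $\vp$, and then at an arbitrary point, where it gives $\alpha+|b|\le M$. We get
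\begin{gather}
\vp(x)\ge\frac M2\big(1+\ip xz\big)+\frac1{2M}\big(1-\ip xz\big),\label{low}\\
|D\vp|^2\le(M-\vp)(\vp-M^{-1}).\label{grad}
\end{gather}
If $\vp$ is also symmetric and $M>1$, the convex hull of the orbit of $z$ contains $0$. As in \cite[Lemmas 7.2, 7.3]{LX}, we conclude that
\begin{equation}\label{sym}
m\ge\tfrac12(M+M^{-1})>1,\qquad |D\log\vp|^2\le1-\vp^{-2}.
\end{equation}

\subsection{Relation to the conformal metric on $\Sn$}
Let $\hat g=\vp^{-2}g$, with connection $\nabla$. In a $\hat g$-orthonormal frame, the matrix of $S[\vp]-\frac12\hat g$ is $\cR[\vp]$. For all $n\ge2$ and $u>0$,
\begin{equation}\label{conf}
S[u\vp]=S[\vp]+\frac{\nabla^2u}u-\frac{|\nabla u|^2}{2u^2}\hat g .
\end{equation}
The tensor $\cR=S[\vp]-\frac12\hat g$ is Codazzi for $\hat g$. In a frame of eigenvectors, with eigenvalues $\lambda_i$, the sectional curvatures are $1+\lambda_i+\lambda_j$ (see \cite[Lemma 2.1]{LXZ}). Hence
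\begin{equation}\label{comm}
\cR_{ii;11}=\cR_{11;ii}+(\lambda_i-\lambda_1)(\lambda_i+\lambda_1+1).
\end{equation}
For a M\"obius transformation $\tau$, put $\vp^\tau=(\vp\circ\tau)/|\tau'|$. Then $S[\vp^\tau]=\tau^*S[\vp]$, and $\cR[\vp^\tau]$ at $x$ has the same eigenvalues as $\cR[\vp]$ at $\tau x$. So if $(\vp,\psi)$ satisfies \eqref{eqF}, so does $(\vp^\tau,\psi^\tau)$. Every $\vp_X$ is carried to $1$ by some $\tau$.

\begin{lemma}\label{norm}
Let $S[\psi]\ge0$.
\begin{enumerate}
\item There is $\tau$ with $\min\psi^\tau\ge\frac12\max\psi^\tau$. If $\psi$ is symmetric, we can take $\tau=\mathrm{id}$.
\item If $\min\psi\ge\frac12\max\psi$, then $[\psi]\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x_0$, let $\ell=c(1+\ip\cdot z)$, with $c>0$ and $z\in\Sn$, have the same $1$-jet as $\psi$ at $x_0$. The metric $\ell^{-2}g$ is Euclidean on $\Sn\setminus\{-z\}\cong\mathbb R^n$, and $S[\ell]=0$. By \eqref{conf}, $\psi/\ell$ is convex there. Since $x_0$ is a critical point of $\psi/\ell$, we have $\ell\le\psi$.

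(1) The proper function $X\mapsto\max(\psi/\vp_X)$ attains its minimum, and we move the minimizer to $\vp_X=1$. Then $0$ lies in the convex hull of the maximum set of $\psi$. Otherwise $\ip b\cdot>0$ on that set for some $b$, and $\vp_X=\sqrt{1+t^2|b|^2}+t\ip b\cdot$ would do better for small $t>0$. For symmetric $\psi$ the convex hull property is automatic. So for each $x$ there is a maximum point $z$ with $\ip xz\ge0$, and $\psi(x)\ge\frac12(1+\ip xz)\max\psi\ge\frac12\max\psi$.

(2) Let $\psi(x)>\psi(y)$, and let $\ell$ touch $\psi$ at $x$. Since $2c\le\max\psi$, we have $\psi\ge c$. So $\psi(x)=c(1+\cos\theta_1)$ and $\psi(y)=c(1+\cos\theta_2)$ with $0\le\theta_1<\theta_2\le\pi/2$. The point $x$ is at distance $\theta_1$ from $z$. Because $\ell(y)\le\psi(y)$, the point $y$ is at distance at least $\theta_2$ from $z$. Therefore
\[
\frac{\psi(x)-\psi(y)}{\sqrt{\psi(x)\psi(y)}\,|x-y|}\le\frac{\cos\theta_1-\cos\theta_2}{4\cos\frac{\theta_1}2\cos\frac{\theta_2}2\sin\frac{\theta_2-\theta_1}2}=\frac12\Big(\tan\frac{\theta_1}2+\tan\frac{\theta_2}2\Big)\le1.\qedhere
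\]
\end{proof}

\begin{lemma}\label{compare}
For $0<p<k$, the conditions of \cite{LW,HLX} imply $S[\psi]\ge0$.
\end{lemma}

\begin{proof}
Put $v=D\log\psi$. We must show that $D^2\psi/\psi\ge\frac12(|v|^2-1)g$. For $\frac12<a<1$, the condition in both papers is equivalent to
\[
\frac{D^2\psi}\psi\ge(1-a)\,v\otimes v+\Big(\frac{(3-2a)^2}{2(2a-1)}|v|^2-\frac12\Big)g,
\]
which is stronger. For $a\le\frac12$, the condition of \cite{LW}, which is the weaker of the two, reads
\[
\frac{D^2\psi}\psi\ge(1-a)\,v\otimes v+\big((1+2a)|v|-a\big)g .
\]
Along a great circle, $\eta=\log\psi$ then satisfies $\eta''\ge1$ wherever $|\eta'|=1$. Since $\eta'$ is periodic and has zeros, $|\eta'|<1$. So $|v|<1$, and $(1+2a)|v|-a\ge\frac12(|v|^2-1)$.
\end{proof}

\section{A priori estimates}\label{sec3}

We begin with the estimate that replaces evenness.

\begin{theorem}\label{twopt}
Let $p>0$ and $1\le k\le n$. Every admissible solution of \eqref{eq} satisfies $[\vp]\le[\psi]$. In particular,
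\begin{equation}\label{c1}
|D\log\vp|\le[\psi],\qquad M\le\rho(\psi)^2m .
\end{equation}
\end{theorem}

Equality $[\vp]=[\psi]$ holds when $\vp$ and $\psi$ are multiples of the same $\vp_X$.

\begin{proof}
Suppose $[\vp]=\sinh t>[\psi]$. For $z\in\Sn$, the reflection of $\mathbb R^{n+1,1}$ in the unit spacelike vector $N=(\cosh t\,z,\sinh t)$ induces a M\"obius involution $\tau$:
\[
(x,1)-2b(x)N=\mu(x)(\tau x,1),\qquad b=\cosh t\,\ip xz-\sinh t,\qquad \mu=1-2b\sinh t=|\tau'|^{-1}.
\]
Let $B$ be the cap $\{b>0\}$. Taking the product with $(x,1)$ gives $\mu|x-\tau x|^2=4b^2$. Hence
\[
\mu^{-1/2}-\mu^{1/2}=\sinh t\,|x-\tau x|\qquad\text{on }B .
\]
Now $u^\tau=\mu\cdot(u\circ\tau)$, and the function $r\mapsto r^{1/2}-r^{-1/2}$ is increasing. So the definition of $[\,\cdot\,]$ yields $\vp^\tau\le\vp$ and $\psi^\tau<\psi$ in $B$. Also $\vp^\tau=\vp$ on $\partial B$. Therefore
\[
F(A[\vp^\tau])-(\vp^\tau)^{a-1}\psi^{-a}>0=F(A[\vp])-\vp^{a-1}\psi^{-a}\qquad\text{in }B .
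\]
The segment from $\vp$ to $\vp^\tau$ is admissible. Thus $\vp-\vp^\tau\ge0$ is a strict supersolution of a linear uniformly elliptic equation with bounded coefficients. The strong maximum principle and Hopf's lemma give, for every $z$,
\begin{equation}\label{hopf}
\vp>\vp^\tau\ \text{ in }B,\qquad \partial_\nu(\vp-\vp^\tau)<0\ \text{ on }\partial B,
\end{equation}
where $\nu$ is the outward conormal.

Suppose the supremum defining $[\vp]$ is attained at a pair $x\neq y$, with $\mu_0=\vp(x)/\vp(y)<1$. The vector
\[
N=\frac{(x,1)-\mu_0(y,1)}{\sqrt{\mu_0}\,|x-y|}
\]
is unit spacelike, with last coordinate $\sinh t$. Its reflection has $\tau x=y$ and $\mu(x)=\mu_0$. So $x\in B$ and $\vp^\tau(x)=\vp(x)$, contrary to \eqref{hopf}.

Otherwise the supremum is approached on the diagonal, and $D\log\vp(x)=\nu\sinh t$ for some $x$ and some unit vector $\nu$. Take $z=x\tanh t-\nu/\cosh t$. Then $x\in\partial B$, the outward conormal at $x$ is $\nu$, and $\partial_\nu\mu=2\sinh t$. Thus $\partial_\nu\log(\vp/\vp^\tau)=2\partial_\nu\log\vp-\partial_\nu\mu=0$, again contrary to \eqref{hopf}.

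Finally, \eqref{c1} follows by letting $y\to x$, and by using $|x-y|\le2$.
\end{proof}

Since $M>1$, \eqref{c1} bounds $\vp$ from below. For an upper bound it suffices to bound $m$.

\begin{lemma}\label{c0}
Let $p>0$, and let $\vp$ be an admissible solution. If $a\ne2$, then $m$ is bounded in terms of $a$, $\min\psi$ and $\max\psi$. If $a=2$ and $\uvp$ is a strict subsolution, then $m\le\max\uvp$.
\end{lemma}

\begin{proof}
By \eqref{maxmin}, $m^2\le1+2(m/\min\psi)^a$ and $2(M/\max\psi)^a\le M^2-1$. This settles $a<2$ and $a>2$. Let $a=2$, and suppose $s=\min(\vp/\uvp)\ge1$. By \eqref{scale}, $s\uvp$ is a strict subsolution. It touches $\vp$ from below, which is impossible.
\end{proof}

For $p<0$ we use the Kazdan-Warner identity instead of reflections.

\begin{lemma}\label{kw}
Let $p_0\le p<0$, $|\log f|\le C_0$ and $|Df|\le C_0|p|f$. Every uniformly $h$-convex solution satisfies
\begin{equation}\label{bal}
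\int_{\Sn}\vp^{p-n}f\Big(x-\frac{Df}{pf}\Big)=0
\end{equation}
and $|\log\vp|+|D\vp|\le C(n,k,p_0,C_0)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 9.1]{LX}, $\int\vp^{-n}D\sigma_k(\cR[\vp])=0$ in $\mathbb R^{n+1}$ for every uniformly $h$-convex $\vp$. Insert $\sigma_k(\cR[\vp])=\vp^pf$ and use $\int Du=n\int ux$. This gives \eqref{bal}.

Let $z$ be a maximum point of $\vp$. Since $Df\perp x$, we have $\ip{x-Df/(pf)}{-z}\ge\frac12$ on a cap of fixed radius about $-z$. Outside that cap, $\vp\ge cM$ by \eqref{low}. So \eqref{bal} gives $\int\vp^{p-n}\le CM^{p-n}$.

On the other hand, $|D\sqrt\vp|\le\sqrt M/2$ by \eqref{grad}. So $\vp\le4m$ within distance $\sqrt{m/M}$ of a minimum point, and $\int\vp^{p-n}\ge cm^{p-n}(m/M)^{n/2}$. Hence $(M/m)^{n/2-p}\le C$. By \eqref{maxmin}, $M>1$ and $m^2\le1+2/\min h$. The gradient bound follows from \eqref{grad}.
\end{proof}

\begin{proposition}\label{c2}
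Let $\vp$ be an admissible solution with $|\log\vp|+|D\vp|\le C_0$. Then every $C^l$ norm of $\vp$ is bounded in terms of $n,k,l,C_0$, a bound for $|p|$, and the $C^{l+2}$ norm of $\log f$.
\end{proposition}

\begin{proof}
Write $A[\vp]=W-\beta g$, where $W=D^2\vp+\vp g$ and $2\beta=\vp+(1+|D\vp|^2)/\vp$. Put $H=\operatorname{tr}W$, $\Psi=\vp^{a-1}/h=F(A[\vp])$ and $\mathcal F=\sum F^{ii}\ge1$. On $\Sn$ we have $H_{ij}=\Delta W_{ij}-nW_{ij}+Hg_{ij}$. At a maximum of $H$, the concavity of $F$ gives
\[
0\ge F^{ij}H_{ij}\ge\Delta\Psi-n\Psi+\mathcal F\,(\Delta\beta+H-n\beta).
\]
There $D\Delta\vp=-nD\vp$, so Bochner's formula gives $\Delta\beta\ge|D^2\vp|^2/\vp-C(1+|D^2\vp|)$. Also $|\Delta\Psi|\le C(1+|D^2\vp|)$. Hence $H\le C$.

If $k\ge2$, then $|A|\le\operatorname{tr}A$, and the equation is uniformly elliptic and concave. The Evans-Krylov and Schauder estimates finish the proof. If $k=1$, the equation is semilinear and linear theory suffices.
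\end{proof}

\section{Full rank theorem}\label{sec4}

In this section $\vp$ is an $h$-convex solution of \eqref{eq}. We write $F=F(\cR[\vp])$, and $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $\cR[\vp]$. Let $x_0$ be a minimum point of $\lambda_1$, and put $\lambda=\lambda_1(x_0)$. Unless stated otherwise, subscripts are covariant derivatives in a $\hat g$-orthonormal frame of eigenvectors at $x_0$.

\begin{lemma}\label{key}
Suppose $\lambda<F(x_0)$, and let $\Theta$ be as in Lemma \ref{alg}. Then at $x_0$,
\begin{equation}\label{keyineq}
(\log F)_{11}\ge T+\Theta\,(\log F)_1^2,\qquad T:=\sum_iL^i(\lambda_i-\lambda)(\lambda_i+\lambda+1)>0 .
\end{equation}
If $\lambda=0$, then $T>1+F$.
\end{lemma}

\begin{proof}
Let $d$ be the multiplicity of $\lambda$. The constant $\lambda$ supports $\lambda_1$ from below at $x_0$. So \cite[Lemma 5]{BCD} gives
\[
\cR_{ij;l}=0\quad(i,j\le d),\qquad \cR_{11;ii}\ge2\sum_{j>d}\frac{\cR_{1j;i}^2}{\lambda_j-\lambda}.
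\]
Put $\xi_{ij}=\cR_{ij;1}$. By the Codazzi property, $\xi_{ij}=\cR_{1j;i}=\cR_{1i;j}$, which vanishes if $i\le d$. By \eqref{comm},
\[
(\log F)_{11}=L^i\cR_{ii;11}+L^{ij,rs}\xi_{ij}\xi_{rs}\ge T+2\sum_{i,j>d}\frac{L^i\xi_{ij}^2}{\lambda_j-\lambda}+L^{ij,rs}\xi_{ij}\xi_{rs}.
\]
Now apply Lemma \ref{alg}(2). If $\lambda=0$, then $T=1+\sum\omega_i\lambda_i>1+F$ by Lemma \ref{alg}(1).
\end{proof}

\begin{theorem}\label{frt}
Let $p>0$ and $S[\psi]\ge0$.
\begin{enumerate}
\item If $a\ge\frac12$ and $a\vp^2S[\psi]+Fg\ge(\frac a2-1)g$, then $A[\vp]>0$. The second hypothesis is automatic for $a\le2$.
\item Let $a<\frac12$ and $\min\psi\ge\frac12\max\psi$, and put $\ve=(\max\psi)^{-a}$.
\begin{enumerate}
\item[(a)] If $\ve\le e^{4a}/130$, then $A[\vp]>0$.
\item[(b)] If $\ve>e^{4a}/130$, then $\min\lambda_1\ne e^{-4a}\max F$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta=\log(\vp/\psi)$, so that $\log F=a\zeta$. Let $s\ge0$ be the least eigenvalue of $S[\psi]$ with respect to $g$ at $x_0$. Taking $u=e^{-\zeta}$ in \eqref{conf} gives
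\[
\zeta_{11}\le\lambda+\tfrac12-\vp^2s+\zeta_1^2-\tfrac12|\nabla\zeta|^2 .
\]
If $\lambda<F(x_0)$, Lemma \ref{key} therefore yields
\begin{equation}\label{master}
T+a\vp^2s\le a\big(\lambda+\tfrac12\big)+a\big(\tfrac12-\Theta a\big)\zeta_1^2 .
\end{equation}

\textbf{Case (1).} If $\lambda=0$, then $\Theta=1$, and \eqref{master} gives $1+F+a\vp^2s<a/2$. This contradicts the hypothesis.

In the remaining cases, Lemma \ref{norm} and Theorem \ref{twopt} give
\begin{equation}\label{apr}
|D\log\psi|\le1,\qquad|D\log\vp|\le1,\qquad M\le(1+\sqrt2)^2m<5.83\,m .
\end{equation}

\textbf{Case (2a).} We first show that $M$ is small.

\emph{Claim.} If $M\ge3.1$, then $\max F\ge0.083+0.2(M-3.1)$.

Let $z$ be a maximum point of $\vp$, and let $\chi=(4+3\ip\cdot z)/\sqrt7$, so that $\cR[\chi]=0$. Let $r=\min(\vp/\chi)$ be attained at $y$, and put $c=\ip yz$. By \eqref{scale}, $F(y)\ge\frac12(r^2-1)$. So it is enough to prove $r\ge1.08+0.2(M-3.1)$.

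At $y$ we have $|D\log\chi|=|D\log\vp|\le1$. This means $18c^2+24c+7\ge0$, so $c\le-0.9$ or $c\ge-0.44$. If $c\le-0.9$, then $r\ge\sqrt7\,m/1.3\ge0.349M$, which suffices. If $c\ge-0.44$, we use \eqref{low}. Since $M^2\ge7$, the resulting lower bound for $r$ increases with $c$. Hence
\[
r\ge\frac{\sqrt7}{2.68}\Big(0.28M+\frac{0.72}M\Big).
\]
The right side exceeds $1.08$ at $M=3.1$, and its slope exceeds $0.2$ for $M\ge3.1$. This proves the claim.

On the other hand, $F\le\ve(2M)^a\le(110M)^a/130$. We have
\[
(110\cdot3.1)^{2/5}/130<0.08,\qquad(110\cdot3.5)^{1/2}/130<0.16,
\]
and both $(110M)^{2/5}/130$ and $(110M)^{1/2}/130$ have slope less than $0.2$ for $M\geq3.1$. So the claim forces $M<3.1$ if $a\le\frac25$, and $M<3.5$ for all $a<\frac12$.

By \eqref{grad}, the point $(\vp,|D\vp|)$ lies in the disc with diameter $[M^{-1},M]\times\{0\}$. With \eqref{apr}, this gives
\[
|\nabla\zeta|\le\vp+|D\vp|\le\tfrac12\big((\sqrt2+1)M-(\sqrt2-1)M^{-1}\big).
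\]
Thus $|\nabla\zeta|^2<3.7^2=13.69$ if $a\le\frac25$, and $|\nabla\zeta|^2<4.2^2<20$ for all $a<\frac12$.

If $\lambda=0$, then \eqref{master} gives $|\nabla\zeta|^2>\frac{2-a}{a(1-2a)}$ at $x_0$. This quotient is at least $7+4\sqrt3>13.9$ on $(0,\frac12)$, and at least $20$ on $[\frac25,\frac12)$. We have a contradiction.

\textbf{Case (2b).} Suppose $\lambda=e^{-4a}\max F$. Since $\max F\ge\ve M^a>\ve$, we have $\lambda>\frac1{130}$. By \eqref{apr}, $\max F/\min F\le11.66^a<e^{2.46a}$. Hence
\[
1.54\,a\le\log(F/\lambda)\le4a\qquad\text{at }x_0 .
\]
The upper bound says that $\Theta a\ge\frac12$. So the gradient term in \eqref{master} is nonpositive, and $T\le a(\lambda+\frac12)$.

With $y_i=\log(\lambda_i/\lambda)\ge0$, we can write
\[
T=\sum_i\omega_i\big(2\lambda\sinh y_i+1-e^{-y_i}\big).
\]
We claim that $\frac1{65}\sinh y+1-e^{-y}\ge y/3$ for all $y\ge0$. On $[0,2.8]$, concavity gives $1-e^{-y}\ge y/3$. For $y\ge2.8$, add the inequalities
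\[
\frac{e^y}{130}-\frac y3\ge\frac13\Big(1-\log\frac{130}3\Big)>-0.93,\qquad1-\frac{131}{130}e^{-y}>0.93 .
\]
By Lemma \ref{alg}(1), $\sum\omega_iy_i\ge\log(F/\lambda)\ge1.54\,a$. Therefore
\[
T\ge1.54\,a\Big(\frac13+2\Big(\lambda-\frac1{130}\Big)\Big)>a\Big(\lambda+\frac12\Big),
\]
which is a contradiction.
\end{proof}

\begin{proposition}\label{frtneg}
Let $p\le0$, and let $\vp$ be symmetric. Then $1<\vp\le M_0$. If \eqref{negcond} holds, then $A[\vp]>0$.
\end{proposition}

\begin{proof}
By \eqref{sym} and \eqref{maxmin}, $1<m^2\le1+2/\min h$ and $M\le m+\sqrt{m^2-1}\le M_0$.

Suppose $\lambda=0$. Lemma \ref{key} gives $F\,(1/F)_{11}+1+F<0$, where $1/F=h\vp^{-a}$. We rewrite this with derivatives in a $g$-orthonormal frame. Put $w=D\log\vp$, and use $A_{11}=0$ together with $\nabla^2u=D^2u+w\otimes du+du\otimes w-\ip w{Du}g$. We obtain
\[
h_{11}+2(1-a)w_1h_1-\ip w{Dh}+h\Big((a^2-a)w_1^2+\frac a2\big(|w|^2+1-\vp^{-2}\big)+\vp^{-2}\Big)+\vp^{a-2}<0 .
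\]
Here $|2(1-a)w_1h_1-\ip w{Dh}|\le(1-2a)|w||Dh|$, and $|w|^2\le1-\vp^{-2}\le\theta$ by \eqref{sym}. Since $a\le0$, the coefficient of $h$ is at least $1-(1-a)\theta$. This contradicts \eqref{negcond}.
\end{proof}

\begin{remark}\label{rigid}
If $p=0$ and $f$ is constant, then \eqref{keyineq} cannot hold, so $\lambda=F$ and $\cR=FI$. Then $D^2\vp$ is a multiple of $g$, and $\vp=c\,\vp_X$ with $c^2=1+2/h$. This is a case of \cite[Theorem 8.1]{LX}.
\end{remark}

\section{Proofs of the theorems}\label{sec5}

We use the following consequence of Li's degree theory \cite{Li}. Consider a continuous path of data $(a_t,h_t)$, and an open set $\cU\subset[0,1]\times C^{4,\alpha}(\Sn)$ of admissible functions. Suppose the solutions of \eqref{eqF} in $\cU$ form a compact set. If at one end of the path $\cU$ contains exactly one solution, and the linearized operator there is invertible, then $\cU$ contains a solution at the other end. The same holds within the space of $G$-invariant functions, where we work whenever $f$ is symmetric. By Section \ref{sec3}, compactness will follow once no solution lies on $\partial\cU$.

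For constant $h$, the constant solutions $c$ are the roots of
\begin{equation}\label{const}
\tfrac12(c^2-1)=c^a/h .
\end{equation}
The linearized operator at $c$ is a positive multiple of
\begin{equation}\label{lin}
\Delta+n-\tfrac12na\,(1-c^{-2}).
\end{equation}
For $a>0$, it is invertible exactly when $c$ is a simple root. In that case Theorem \ref{twopt} also shows that all admissible solutions are constant.

\subsection{Theorems \ref{main} and \ref{adm} for $0<p\le2k$}
Let $a=2$. If $\vp$ is an admissible solution, then $2\vp$ is a strict subsolution by \eqref{scale}, so $\Lambda(f)>1$. Conversely, if $\Lambda(f)>1$, fix a strict subsolution $\uvp$.

For $0<a\le2$ we use the path $\psi_t=t\psi+(1-t)\max\psi$. Since $\psi_t\ge\psi$, the function $\uvp$ remains a strict subsolution when $a=2$; by \eqref{maxmin} it follows that $\psi_0^2>2$ in that case. Theorem \ref{twopt}, Lemma \ref{c0} and Proposition \ref{c2} give uniform estimates along the path. At $t=0$, equation \eqref{const} has exactly one root, and it is simple. Taking for $\cU$ the set of all admissible functions proves Theorem \ref{adm} in this range.

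Now let $S[\psi]\ge0$. If $a<\frac12$, we first use Lemma \ref{norm}(1) to arrange that $\min\psi\ge\frac12\max\psi$. By concavity $S[\psi_t]\ge0$. Also $\max\psi_t=\max\psi$ and $\min\psi_t\ge\min\psi$. So the same case of Theorem \ref{frt} applies along the whole path. In cases (1) and (2a), take $\cU=\{A[\vp]>0\}$. In case (2b), take
\[
\cU=\big\{\min\lambda_1(\cR[\vp])>e^{-4a}\max(\vp/\psi_t)^a\big\}.
\]
The constant solution lies in $\cU$, and by Theorem \ref{frt} no solution lies on $\partial\cU$. This proves Theorem \ref{main}(1) and (2). For $G$-invariant solutions, $\vp>1$ by \eqref{sym}. \qed

\subsection{Theorems \ref{main} and \ref{adm} for $p>2k$}
A solution is a subsolution, so $\Lambda(f)\ge1$ is necessary.

Suppose first that there is a strict subsolution $\uvp$. Fix a constant $b\ge\max\uvp$ with $(b/\max\psi)^a\ge a/2$, and a large constant $s_0$. We deform the pair $(\psi,\uvp)$ in three steps:
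\begin{enumerate}
\item[(I)] $(s\psi,\ s\uvp)$ for $1\le s\le s_0$;
\item[(II)] $\big(s_0\psi,\ s_0((1-t)\uvp+tb)\big)$ for $0\le t\le1$;
\item[(III)] $\big(s_0((1-t)\psi+t\max\psi),\ s_0b\big)$ for $0\le t\le1$.
\end{enumerate}
Call the whole path $(\psi_t,\uvp_t)$. By \eqref{scale}, $F(\cR[s\chi])\ge s^2F(\cR[\chi])+\frac12(s^2-1)$ for admissible $\chi$ and $s\ge1$. The right side of \eqref{eqF} does not change when both functions are scaled. So $\uvp_t$ is a strict subsolution for $\psi_t$ all along the path, once $s_0$ is large. In particular, it cannot touch a solution from below.

Take $\cU=\{\vp>\uvp_t\}$. At the end of the path $h$ is constant. The strictly concave function $\frac12(c-c^{-1})-c^{a-1}/h$ is positive at $s_0b$ and tends to $-\infty$. So it has exactly one zero beyond $s_0b$, and that zero is simple. We obtain an admissible solution $\vp>\uvp$.

To get convexity, let Assumption \ref{assum} hold, together with one of the following:
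\begin{enumerate}
\item[(i)] $\uvp\ge1$;
\item[(ii)] $f$ and $\uvp$ are $G$-invariant;
\item[(iii)] $S[\psi]\ge\frac{a-2}{2a}\rho(\psi)^2g$.
\end{enumerate}
Intersect $\cU$ with $\{A[\vp]>0\}$. We check that Theorem \ref{frt}(1) applies to every $h$-convex solution $\vp\ge\uvp_t$. During (I) and (II), $S[\psi_t]=S[\psi]$ and $[\psi_t]=[\psi]$. Under (i) we have $\vp\ge1$, and under (ii) the same follows from \eqref{sym}. Under (iii), \eqref{low} gives $mM\ge1$, so $\vp\ge1/\rho(\psi)$ by \eqref{c1}. In all three cases $a\vp^2S[\psi_t]\ge(\frac a2-1)g$. During (III), $S[\psi_t]\ge0$ and $F\ge a/2$. So we obtain a uniformly $h$-convex solution.

Now let $\Lambda(f)\ge1$. For every $t<1$, the function $tf$ has a strict subsolution. If $\max f\le\gamma_p$, we can take the constant $\sqrt{a/(a-2)}>1$. If $f$ is symmetric, we can average the subsolution over $G$, because $\vp\mapsto F(A[\vp])-\vp^{a-1}/h$ is concave. Solve the equation for $tf$ and let $t\to1$, using Section \ref{sec3}. A subsequence converges to an admissible solution for $f$. In cases (i)--(iii) the limit is $h$-convex and obeys the same lower bound, so Theorem \ref{frt}(1) makes it uniformly $h$-convex. \qed

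\begin{remark}\label{minf}
Let $p>2k$, and let $f\ge\gamma_p$ be nonconstant. Then \eqref{eq} has no admissible solution. Indeed, \eqref{maxmin} would force $M=\sqrt{a/(a-2)}$, and this constant solves the equation for $f\equiv\gamma_p$. Then $\vp$ is a subsolution of that equation touching $M$ from below. The strong maximum principle gives $\vp\equiv M$, so $f\equiv\gamma_p$. Such an $f$ can be even and $C^2$-close to a constant, with $\min f=\gamma_p$.
\end{remark}

\subsection{The case $p\le0$}
\begin{proof}[Proof of Theorem \ref{neg}]
First increase $a$ to $0$. Then deform $h$ linearly to the constant $\min h$. The numbers $M_0$ and $\theta$ do not change. The left side of \eqref{negcond} increases with $a$. At $a=0$ it is concave in $h$ and positive for constants. So \eqref{negcond} holds along the path.

Take $\cU=\{A[\vp]>0\}$ among $G$-invariant functions. Compactness follows from \eqref{sym} and Propositions \ref{frtneg} and \ref{c2}. At the end of the path, the only invariant solution is constant, by Remark \ref{rigid}. The operator \eqref{lin} is then $\Delta+n$, whose kernel contains no nonzero invariant function.
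\end{proof}

\begin{proof}[Proof of Theorem \ref{adm} for $k=n$ and $p<0$]
First deform $f$ linearly to a constant. Then increase $p$ to a negative value close to $0$. Lemma \ref{kw} and Proposition \ref{c2} give uniform estimates. Since $\det A[\vp]$ is bounded below, the admissible solutions form a compact set. For $a<0$, equation \eqref{const} has a unique root $c_a$, and \eqref{lin} is invertible when $|a|$ is small. It remains to show that $c_a$ is the only solution for small $|a|$.

If not, there are solutions $\vp_j\ne c_{a_j}$ with $a_j\uparrow0$. By \eqref{bal}, $\int\vp_j^{p_j-n}x=0$. A subsequence converges smoothly to a solution for $p=0$, which is $c_0\vp_X$ by Remark \ref{rigid}. Since $\int\vp_X^{-n}x=0$, we have $\vp_X=1$. By Schauder estimates, a subsequence of $(\vp_j-c_{a_j})/\|\vp_j-c_{a_j}\|_{C^0}$ converges to some $\eta\ne0$ with $\Delta\eta+n\eta=0$ and $\int\eta x=0$. No such $\eta$ exists.
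\end{proof}

\subsection{Proof of Proposition \ref{sharp}}
Let $\delta=1/(4n)$ and $\eta=\sqrt{1-(1-\delta^2)x_1^2}-2\delta$. The square root is the support function of an ellipsoid with semi-axes $\delta,1,\dots,1$. Its principal radii are positive, and $n-1$ of them are at least $1$. So in a suitable frame,
\[
W=D^2\eta+\eta g\ge\operatorname{diag}(-2\delta,1-2\delta,\dots,1-2\delta)\in\Gamma_{n-1}\subset\Gamma_k .
\]
Also $\eta(\pm e_1)=-\delta$. Below, $c$ and $C$ denote positive constants depending only on $n$ and $k$.

Fix $K\ge1$. For large $a$, put $\ve=K/a$ and $\vp_0=1+\ve\eta$. Then $\cR[\vp_0]=\ve(W+O(\ve))$ in $C^2$. So $\vp_0$ is admissible, and $F_0=F(\cR[\vp_0])\ge c\ve$. Define $f$ by $\psi=\vp_0F_0^{-1/a}$. Then $f$ is even, $\vp_0$ is an admissible solution, and $S[\psi]\ge(\frac12-CK/a)g$.

Suppose $\vp$ is an $h$-convex solution. Since $\vp\ge\vp_X$ for some $X$, we have $\vp(e_1)\vp(-e_1)\ge1$. Hence $s=\max(\vp/\vp_0)=e^{\ve y}$ with $y\ge\delta$. At the point where this maximum is attained, \eqref{scale} gives
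\[
c\ve s^a\le s^aF_0=F(\cR[\vp])\le C\ve s^2+\tfrac12(s^2-1)\le s^2\ve\,(C+y).
\]
Thus $(a-2)\ve y<e^{(a-2)\ve y}\le Cy$, and so $K/2\le(a-2)\ve<C$. This is false if $K=K(n,k)$ is chosen large. \qed

\end{document}
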